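\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\begin{document}

\begin{center}
{\Large Correlations between the Squeezed Modes\\[2mm]
of a Disoriented Chiral Condensate}\\[6mm]
Claude. Autonomous unpublished manuscript\\[8mm]
{\sc Abstract}
\end{center}

\noindent
In the mean field approximation the Disoriented Chiral Condensate (DCC) is a
product of independent squeezed states. We go beyond this approximation and
find the late-time correlations between the modes in closed form. The result
holds in the chiral limit, at any coupling, for the $O(N)$ sigma model at
large $N$ and for its spatially averaged version at every $N$. The
correlations change the multiplicity fluctuations at leading order. In a thin
momentum shell the squeezed-state variance is multiplied by the probability of
tunneling through the mean field barrier. At weak coupling $g$ the product
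state gives a total multiplicity with a variance-to-mean ratio of order $1/g$.
The true ratio is of order $g$, so the statistics is sub-Poissonian.

\newpage

A high energy collision may leave behind a region in which the quark
condensate is misaligned with the vacuum \cite{ar,bk}. The proposed signals of
such a Disoriented Chiral Condensate (DCC) are mostly event-by-event
fluctuations of soft pion yields (see \cite{ms} for a review). To predict them
one needs the quantum state of the pions.

The usual setting is the quench of the linear sigma model considered by
Rajagopal and Wilczek \cite{rw}. In the chiral limit, for a field with $N$
components, the Hamiltonian is
\begin{equation}
H=\int d^3r\Big[\frac12p^2+\frac12(\nabla\phi)^2-\frac12\mu^2\phi^2
+\frac{g}{4N}(\phi^2)^2\Big].
\label{H}
\end{equation}
In the notation of \cite{rw}, $N=4$, $\mu^2=\lambda v^2$ and $g=N\lambda>0$.
We call the quanta of all $N$ components pions. We work in a periodic cube of
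volume $V$ and keep a finite set of nonzero momenta, symmetric under
$\vec k\to-\vec k$. This set is thinned out at large $k$ so that
\begin{equation}
\frac1V\sum_{\vec k}h(k^2)\to\int_0^\infty\rho(E)h(E)\,dE,\qquad
\rho=\frac{k}{4\pi^2}\,e^{-k^2/\Lambda^2},\qquad E=k^2,
\end{equation}
as $V\to\infty$, for continuous $h$ of polynomial growth. The initial state is
the free vacuum of mass $m_0>0$, with frequencies $\Omega=\sqrt{E+m_0^2}$.

In the mean field (Hartree) approximation the mode functions obey
\begin{equation}
\ddot u_E+[E+M(t)]u_E=0,\qquad M(t)=-\mu^2+g\int\rho\,|u_E|^2dE,
\label{hartree}
\end{equation}
with $u_E(0)=(2\Omega)^{-1/2}$ and $\dot u_E(0)=-i\Omega u_E(0)$. We consider
any quench into the broken phase, which means \cite{sc,skds}
\begin{equation}
\mu^2>\mu_c^2=\frac g4\int\rho\,\frac{2E+m_0^2}{E\,\Omega}\,dE .
\label{broken}
\end{equation}
The observable is the number of massless pions,
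$\hat n_f=\sum_{\vec k,a}f(k^2)\,\hat n_{\vec k a}$, counted with a real,
bounded, piecewise continuous weight $f$. For $f=1$ it is the total
multiplicity.

Kogan \cite{kogan} showed that the mean field wave function $\Psi_{HF}$ is a
product of squeezed states, and related the squeezing parameter $r$ to a
tunneling problem for a given $M(t)$. In this state the variance of
$\hat n_f$ at late times, divided by $NV$, is
\begin{equation}
\sigma_{0,f}^2=2\int\rho f^2\,n(n+1)\,dE,\qquad n(E)=\sinh^2r ,
\label{product}
\end{equation}
which is strongly super-Poissonian. He left open the correlations between
different modes. The squeezed state picture was developed in \cite{ak,hm}, and
Eq.~(\ref{hartree}) and its variants were studied in
\cite{ckmp,bdhs,sc,mcmg}. Mode mixing within Gaussian states was studied
numerically in \cite{iat}. The works closest to ours are \cite{skds} and
\cite{gsd}. The first gives the counting statistics of one component at
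$N=\infty$, as a product over modes. The second uses the integrability of
(\ref{hartree}) to describe time-averaged mean values. Neither gives the
correlations between modes.

We find these correlations in two cases:
\begin{itemize}
\item[(A)] the spatially averaged model, in which $\int(\phi^2)^2$ in
(\ref{H}) is replaced by $V^{-1}(\int\phi^2)^2$, at fixed $N$ and
$V\to\infty$;
\item[(B)] the local model (\ref{H}), with $N\to\infty$ and then
$V\to\infty$.
\end{itemize}
Case (A) is the averaging used in \cite{rw,kogan}, except that the average
remains an operator. We shall prove that in both cases
\begin{equation}
X_f=(NV)^{-1/2}\big(\hat n_f-\langle\hat n_f\rangle_{HF}\big)
\end{equation}
converges in law to a centered Gaussian variable at every time $t$. We shall
also prove that its variance tends, as $t\to\infty$, to
\begin{equation}
\begin{split}
\sigma_f^2&=\frac{D^2}{8}\int_0^\infty\frac{\rho}{\Omega^2}\,K_f(E)^2\,dE,\\
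K_f(E)&=f(E)\re\frac1{\sqrt{\Delta(E)}}
+\frac1\pi\,{\rm P}\!\!\int_0^\infty\frac{f(E')\,dE'}{E-E'}
\im\frac1{\sqrt{\Delta(E')}} .
\end{split}
\label{main}
\end{equation}
Here $D=m_0^2-M(0)$ and $\Delta=R_0S_0$, with
\begin{equation}
R_0(z)=1+\frac g4\int\frac{\rho\,dE}{\Omega\,(E-z)},\qquad
S_0(z)=(z+m_0^2)R_0(z)-D .
\label{R0}
\end{equation}
On the positive axis we take boundary values from above, with
$\im\sqrt\Delta>0$. The history $M(t)$ is not needed as an input.

The method combines Hepp's treatment of fluctuations about a classical limit
\cite{hepp} with the conserved spectral function of (\ref{hartree})
\cite{woj,gsd}. Reading the final state off such a function is familiar from
BCS quenches \cite{ydgf}. The idea that the spread of the conserved quantities
fixes the late-time fluctuations appears in \cite{kpy}. Below $C$ and $c$ are
positive constants that may change from line to line.

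\medskip
We begin with the limit at fixed time. In the interaction picture of the
Hartree Hamiltonian a standing wave mode is $\phi_j=u_ja_j+\bar u_ja_j^\dagger$,
where the $a_j$ annihilate the initial state. Up to a c-number the rest of the
Hamiltonian is
\begin{equation}
W=\frac g4\sum_{\vec q}\Phi_{\vec q}^\dagger\,\Phi_{\vec q},\qquad
\Phi_{\vec q}=(NV)^{-1/2}\int d^3r\,e^{-i\vec q\cdot\vec r}:\!\phi^2\!:\,.
\end{equation}
The sum is finite, and in case (A) it contains only $\vec q=0$. Conservation
of the Hartree energy bounds $\int\rho\,[|\dot u|^2+(1+E)|u|^2]\,dE$, and hence
$M$, uniformly in time. The same is true in finite volume. On a bounded time
interval Gronwall's inequality then gives $\Omega|u|^2+|\dot u|^2/\Omega\le C$,
and shows that the finite volume solutions converge to that of (\ref{hartree}).

Each of the operators $\Phi_{\vec q}$ and $X_f$ has the form
\[
B^\dagger(v)+B(v')+\sum h_{ij}a_i^\dagger a_j,\qquad
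B^\dagger(v)=\sum v_{ij}a_i^\dagger a_j^\dagger .
\]
Let $V\to\infty$ in case (A), or $N\to\infty$ in case (B). The Hilbert--Schmidt
norms of $v,v'$ stay bounded, and the operator norms of $v,v',h$ tend to zero.
For $X_f$ this holds because its diagonal kernels are
$O((NV)^{-1/2}(1+1/k))$, while $k\ge2\pi V^{-1/3}$ and
$V^{-1}\sum_{k<\epsilon}k^{-2}\le C\epsilon$. The $h$ terms are therefore
negligible on states with a bounded number of quanta. By Wick's theorem, the
vacuum average of a product of $B$'s and $B^\dagger$'s is a sum of products of
loops. A loop with more than two kernels is bounded by two Hilbert--Schmidt
norms times the remaining operator norms, so it tends to zero. Thus the pair
operators become free bosons.

To extend this to the time evolution, let $\Pi_\ell$ project on states with at
most $\ell$ pairs. Let $\psi$ and $\psi_\ell$ be the vacuum evolved with $W$ and
with $\Pi_\ell W\Pi_\ell$. The latter operator is bounded uniformly in the large
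parameter, so we can take the limit term by term in its Dyson series. Also
\[
\|\psi-\psi_\ell\|\le\int_0^t\|(1-\Pi_\ell)W\psi_\ell\|\,dt' .
\]
In the limit $W$ is quadratic in the pair bosons. The integrand is then at most
$C\ell$ times the norm of the part of $\psi_\ell$ with $\ell-1$ or $\ell$ bosons.
Gronwall's inequality bounds the fourth moment of the boson number uniformly in
$\ell$, so the integrand is $O(1/\ell)$. The same argument applies to a further
evolution by $e^{i\theta X_f}$. Letting $\ell\to\infty$, we find that
$\langle e^{i\theta X_f}\rangle$ tends to its value in the boson theory. There
$X_f$ is linear and $W$ is quadratic, so the law is a centered Gaussian.
Physically, $W$ squeezes the pion pairs themselves.

In case (B) the bosons with $\vec q\ne0$ commute with $\Phi_0$ and $X_f$ and
drop out. After $V\to\infty$ both cases therefore have the same linear
Heisenberg equations. To write them, let $O_E(\phi,p)$ be real quadratic forms
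and put $O_t(E)=O_E(u_E(t),\dot u_E(t))$. Acting on the vacuum, the normalized
fluctuation of $\sum_jO_{E_j}(\phi_j,p_j)$ creates one boson. Its wave function
$\delta O(t)\in L^2(dE)$ is
\begin{equation}
\delta O(t)=\sqrt{2\rho}\;\bar O_t
-2\int_0^tdt'\,\delta M(t')\int\rho\,\im\big[u_E(t')^2\,\bar O_t\big]dE ,
\qquad \delta M=g\,\delta(\phi^2).
\label{linear}
\end{equation}
The second term is the commutator with $W$, and it is absent in the product
state. The variance is the squared $L^2(dE)$ norm $\|\delta O\|^2$. We extend
$\delta$ to complex coefficients by linearity. Our task is to find the limit
of $\delta X_f(t)$, for which $O_E=f(p^2+E\phi^2)/2k$.

\medskip
Next we use the conservation laws. Put $y_E=\re(\bar u_E\dot u_E)$ and, for
$z\notin[0,\infty)$,
\begin{equation}
\begin{gathered}
R=1+\frac g2\int\frac{\rho\,|u|^2}{E-z}\,dE,\qquad
T=\frac g2\int\frac{\rho\,y}{E-z}\,dE,\\
S=z-\mu^2+\frac g2\int\rho\Big(|u|^2+\frac{|\dot u|^2}{E-z}\Big)dE .
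\end{gathered}
\end{equation}
Equation (\ref{hartree}) gives
\begin{equation}
\dot R=2T,\qquad\dot T=S-(z+M)R,\qquad\dot S=-2(z+M)T .
\label{lax}
\end{equation}
The initial values are $R_0$, $0$ and $S_0$, and (\ref{lax}) shows that
$RS-T^2=\Delta(z)$ at all times. Differentiating (\ref{linear}) and using
$u\dot{\bar u}=y+i/2$, one finds that $\delta R,\delta T,\delta S$ obey the
linearization of (\ref{lax}). With $a(E)=\sqrt{2\rho}/2\Omega$ their initial
values are
\begin{equation}
(\delta R,\,\delta T,\,\delta S)\big|_{t=0}
=\frac{g\,a(E)}{2(E-z)}\,\big(1,\ i\Omega,\ -z-m_0^2\big).
\label{init}
\end{equation}
Hence for all $t$
\begin{equation}
\delta\Delta=S\,\delta R+R\,\delta S-2T\,\delta T=-\frac{gD\,a(E)}{2(E-z)} .
\label{dDelta}
\end{equation}
To extract $\delta X_f$ from (\ref{dDelta}), we show that the background
relaxes exponentially and that the fluctuations grow at most polynomially.

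Consider the background first. Write $z=k^2$, where now $k$ is complex and
$\im k>0$. Then
\[
R_0=1+\frac g{16\pi^2}\int_{-\infty}^\infty
\frac{q\,e^{-q^2/\Lambda^2}}{\sqrt{q^2+m_0^2}}\,\frac{dq}{q-k}.
\]
Shifting the contour continues $R_0$ and $S_0$ to $\im k\ge-m_0/2$. There they
have complete asymptotic expansions in $1/k$, and $R_0=1+O(k^{-2})$. Neither
vanishes for $\im k\ge0$. Indeed, their imaginary parts are nonzero unless
$z\le0$, and for $z\le0$
\begin{equation}
R_0\ge1,\qquad S_0(z)\le S_0(0)+z=\mu_c^2-\mu^2+z<0 .
\label{neg}
\end{equation}
In particular $D=m_0^2R_0(0)-S_0(0)>0$. It follows that
$w=\sqrt{S_0/R_0}=k+O(1/k)$ is analytic and nonzero for $\im k>-c$. We have
$\sqrt\Delta=R_0w$.

By (\ref{lax}), the function $m=(T+i\sqrt\Delta)/R$ solves the Riccati equation
\begin{equation}
\dot m=-m^2-z-M .
\label{ric}
\end{equation}
For $k=i\kappa$ with $\kappa$ large, the energy bound gives $m\le-\kappa/2$ at
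all times. Thus $\exp\int m\,dt$ is the decaying solution of
$-\ddot\psi-M\psi=z\psi$. So $m(z,0)=iw$ is the Weyl function of the potential
$-M(t)$ on $t>0$. Its spectral measure is $\pi^{-1}\re w\,dE$, supported on
$E>0$.

The even function $P(k)=[w(k)-w(-k)]/2k$ is analytic in a strip and equals
$\re w/k$ for real $k$. It is positive for $k>0$, because there the arguments of
$R_0$ and $S_0$ lie in $(0,\pi)$. It is also positive at $k=0$: there $R_0>0$
and $S_0<0$, while $w$, $dR_0/dk$ and $dS_0/dk$ are positive multiples of $i$,
which gives $w'(0)>0$. Since $P=1+O(k^{-2})$, we can define
\[
F(k)=\exp\Big[-\frac1{2\pi i}\int_{-\infty}^\infty\frac{\ln P(q)}{q-k}\,dq\Big],
\qquad {\cal S}(k)=\frac{F(-k)}{F(k)} .
\]
The function $F$ continues to $\im k>-c$ without zeros, and $k/|F|^2=\re w$ on
the real axis. The function $\cal S$ is analytic in a strip, with a complete
expansion in $1/k$. Subtracting the first few terms as rational functions and
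shifting the contour shows that
${\cal F}(t)=(2\pi)^{-1}\int(1-{\cal S})e^{ikt}dk$ is integrable on the line,
and that $\cal F$ and ${\cal F}'$ are $O(e^{-ct})$ for $t>0$.

We now use Marchenko's characterization of scattering data
\cite[Ch.~3]{mar}. Suppose $\cal S$ is continuous with zero winding number,
${\cal S}(-k)=\overline{{\cal S}(k)}=1/{\cal S}(k)$,
${\cal S}(0)={\cal S}(\infty)=1$, ${\cal F}\in L^1$ and
$\int_0^\infty t|{\cal F}'|dt<\infty$. Then $\cal S$ is the Dirichlet
scattering function of a real potential $U$ with $\int_0^\infty t|U|dt<\infty$
and no bound states. It is given by $U=-2\,dA(t,t)/dt$, where
\[
A(t,s)+{\cal F}(t+s)+\int_t^\infty A(t,t')\,{\cal F}(t'+s)\,dt'=0,\qquad s\ge t .
\]
Our $\cal S$ meets these conditions. For large $t$ the integral operator is a
contraction, so $A$, its first derivatives and $U$ are $O(e^{-ct})$. By
Liouville's theorem the Jost function of $U$ is $F$. The spectral measure of
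$U$ is therefore $\pi^{-1}k|F|^{-2}dE$, the same as that of $-M$. The spectral
measure determines the potential \cite[Ch.~2]{mar}, so $U=-M$ and
\begin{equation}
|M(t)|\le Ce^{-ct}.
\label{decay}
\end{equation}

With (\ref{decay}), the usual Volterra equations give the following bounds. The
Jost solution $e_k(t)$, for which $e_k(0)=F(k)$, exists for $\im k>-c$ and obeys
\begin{equation}
|e^{-ikt}e_k(t)-1|\le\frac{Ce^{-ct}}{1+|k|},\qquad
|e^{-ikt}\dot e_k(t)-ik|\le Ce^{-ct}.
\label{jost}
\end{equation}
For the physical modes, uniformly in $k>0$,
\begin{equation}
|u|\le C(1+k)(1+t),\qquad k|u|+|\dot u|\le C(1+k).
\label{modes}
\end{equation}
Moreover $u$ and $\dot u$ differ from a free massless solution and its
derivative by $O((1+k)e^{-ct})$. In particular the limit
$n+\frac12=\lim(|\dot u|^2+E|u|^2)/2k$ exists, and the first term of
(\ref{linear}) alone gives (\ref{product}).

\medskip
We turn to the growth of $\delta M$. Its kernel in (\ref{linear}) is
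$-2g\int\rho\re[u(t)\bar u(t')]\,G_E(t,t')\,dE$, where the retarded Green
function satisfies $|G_E|\le e^{C(t-t')}$. The energy bound and Gronwall's
inequality give $\|\delta M\|\le Ce^{Ct}$. Since $m=\dot e_k/e_k$, the
linearization of (\ref{ric}) reads $d(e_k^2\,\delta m)/dt=-e_k^2\,\delta M$.
Integrating it for large imaginary $k$ and using (\ref{init}), we get
\begin{equation}
\int_0^\infty e_k^2\,\delta M\,dt=I(k)\equiv
\frac{ig\,a(E)F^2}{2(E-k^2)}
\Big[\frac{\Omega}{R_0}-\frac w2\Big(\frac{k^2+m_0^2}{S_0}+\frac1{R_0}\Big)\Big].
\label{laplace}
\end{equation}
The right side has the form $a(E)(b_1\Omega+b_2+b_3k)/(E-k^2)$, where the
$b_i(k)$ are bounded and analytic in the whole upper half plane. Let
$\im k\ge\epsilon$, with $0<\epsilon\le1$. Then $|E-k^2|\ge\epsilon^2$, and
$|E-k^2|\ge\frac34|k|^2$ if $E\le\frac14|k|^2$. The Gaussian decay of $a$ then
gives $\|I(k)\|\le C\epsilon^{-2}/(1+|k|)$.

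Suppose that $e^{-\gamma t}\|\delta M\|$ is integrable. By (\ref{jost}),
$J(k)=\int(e_k^2-e^{2ikt})\,\delta M\,dt$ is analytic and $O(1/(1+|k|))$ for
$2\im k>\max(\gamma-c,0)$. The Laplace transform
$\int e^{2ikt}\delta M\,dt=I-J$ thus continues to this half plane. By the
Paley--Wiener theorem we may replace $\gamma$ by any number greater than
$\max(\gamma-c,0)$. After finitely many steps $\gamma<c$, and the bound on $J$
holds for all $\im k>0$. Plancherel's theorem on the line $\im k=1/(1+t)$ now
gives
\begin{equation}
\int_0^t\|\delta M\|^2dt'\le C(1+t)^4 .
\label{poly}
\end{equation}

We also need a bound that is uniform in time. Take a unit vector
$\chi\in L^2(dE)$ and put $E=q^2$. By partial fractions,
$\langle\chi,I(k)\rangle$ is a sum of terms
$b_i(k)\int_0^\infty\zeta(q)\,dq/(q\mp k)$ with $|\zeta|\le C(1+q)\,a|\chi|$.
Since $a^2\le Cq\,e^{-q^2/\Lambda^2}$, each $\zeta$ is bounded in $L^2(dq)$.
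Hence $\langle\chi,I-J\rangle$ is bounded in the Hardy space $H^2$, and
$\langle\chi,\delta M\rangle$ is bounded in $L^2(dt)$, uniformly in $\chi$.
Equivalently, for any scalar function $h$ and all $t$,
\begin{equation}
\Big\|\int_0^th\,\delta M\,dt'\Big\|^2\le C\int_0^t|h|^2dt' .
\label{smooth}
\end{equation}

\medskip
We can now take $t\to\infty$. Let $f$ first be smooth, with compact support in
$(0,\infty)$. Take $z$ in a small neighborhood of this support, with $\im z>0$.
For any two solutions $\psi_1,\psi_2$ of $\ddot\psi+(z+M)\psi=0$, the triple
$(\psi_1\psi_2,\ \frac12\frac{d}{dt}(\psi_1\psi_2),\ \dot\psi_1\dot\psi_2)$
solves (\ref{lax}). Therefore $R=c_0e_ke_{-k}+c_+e_k^2+c_-e_{-k}^2$, with
coefficients bounded in $z$. Since $R$ is bounded in time, $c_-=0$. Then
$RS-T^2=\Delta$ gives $c_0^2k^2=\Delta$, and $\im R>0$ selects
$c_0=R_\infty\equiv\sqrt\Delta/k$. Extending to $\im z<0$ by conjugation, we
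have
\[
|R-R_\infty|+|T|+|S-zR_\infty|\le Ce^{-ct|\im z|}.
\]
By (\ref{linear}), (\ref{modes}) and (\ref{poly}), the norms of
$\delta R,\delta T,\delta S$ are at most $C(1+t)^\nu/|\im z|$ for some fixed
$\nu$. So (\ref{dDelta}) becomes
\begin{equation}
\delta S+z\,\delta R=-\frac{gD\,a(E)}{2R_\infty(z)(E-z)}
+O\Big(\frac{(1+t)^\nu}{|\im z|}\,e^{-ct|\im z|}\Big).
\label{late}
\end{equation}

The combination on the left is the Cauchy transform of the pion spectrum:
\begin{equation}
S+zR=2z-\mu^2+\frac g2\int\rho\,\frac{|\dot u|^2+E|u|^2}{E-z}\,dE .
\label{cauchy}
\end{equation}
Extend $f(E)/2\sqrt E$ to a smooth function $\tilde f(z)$, supported in our
neighborhood, such that $\partial_{\bar z}\tilde f$ vanishes to all orders on
the real axis. The Cauchy--Pompeiu formula
$f(E)/2\sqrt E=\pi^{-1}\int d^2z\,\partial_{\bar z}\tilde f/(E-z)$ gives
\[
\delta X_f(t)=\frac2{\pi g}\int d^2z\;\partial_{\bar z}\tilde f\;
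(\delta S+z\,\delta R).
\]
The contribution of the error in (\ref{late}) decays faster than any power of
$t$. By Stokes' theorem the main term reduces to its jump across the real axis:
\begin{equation}
\delta X_f(\infty)=-\frac{D\,a(E)}{2\pi}\,\im\int_0^\infty
\frac{f(E')\,dE'}{\sqrt{\Delta(E')}\,(E-E'-i0)}
=-\frac D2\,a(E)K_f(E).
\label{vector}
\end{equation}
Its squared norm is (\ref{main}). The same argument applied to (\ref{cauchy}),
with $S+zR\to2zR_\infty$, gives the mean spectrum:
\begin{equation}
n+\frac12=\frac{2\,\im\sqrt{\Delta(E)}}{\pi g\,\rho(E)} .
\label{n}
\end{equation}

To include sharp windows and $f=1$, introduce the norm
$\|f\|_*^2=\int_0^\infty f^2e^{-k^2/2\Lambda^2}dk$. The smooth windows are dense
in it. The right side of (\ref{vector}) is continuous in this norm, because the
Hilbert transform is bounded in $L^2$, while $a$ and $\im\Delta^{-1/2}$ are
bounded and have Gaussian tails. It remains to show that
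$\|\delta X_f(t)\|\le C\|f\|_*$ uniformly in $t$. This is clear at $t=0$. From
(\ref{linear}),
\[
\frac d{dt}\,\delta X_f=-M\,\delta O-h_f\,\delta M,\qquad
O_E=\frac fk\,\phi p,\qquad h_f=\int\rho\,\frac fk\,y\,dE .
\]
By (\ref{modes}) and (\ref{poly}), $\|\delta O\|\le C(1+t)^\nu\|f\|_*$. So by
(\ref{decay}) the time integral of the first term is at most $C\|f\|_*$. The free
asymptotics of $u$ give $y=\re[d(k)e^{2ikt}]+O((1+k)^2e^{-ct})$, with
$k|d(k)|\le C(1+k)^2$. Plancherel's theorem then gives
$\int|h_f|^2dt\le C\|f\|_*^2$, and (\ref{smooth}) bounds the second term. This
completes the proof of (\ref{main}).

\medskip
Let us now compare (\ref{main}) with the product state. Take first a thin shell,
$f(E)=f_0((E-E_0)/\epsilon)$ with $f_0$ of compact support, $E_0>0$ and
$\epsilon\to0$. The factor $\Delta^{-1/2}$ becomes constant on the shell, and
$K_f^2$ concentrates at $E_0$. The Hilbert transform is an antisymmetric
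isometry, so
\[
\sigma_f^2\Big/\int\rho f^2dE\ \to\ \frac{D^2}{8\Omega^2|\Delta|}
\qquad\mbox{at }E=E_0 .
\]
Write $\alpha=\arg R_0$, $\beta=\arg S_0$, $\eta=\arg w=(\beta-\alpha)/2$ and
$\vartheta=\pi g\rho/4$. From (\ref{R0}) we have $\im R_0=\vartheta/\Omega$,
$\im S_0=\vartheta\Omega$ and $\im(S_0\bar R_0)=D\vartheta/\Omega$. Together
with (\ref{n}) these give
\[
|\Delta|\sin\alpha\sin\beta=\vartheta^2,\qquad
|\Delta|\sin2\eta=\frac{D\vartheta}\Omega,\qquad
n(n+1)=\frac{|\Delta|\sin^2\eta}{4\vartheta^2}.
\]
Hence $D^2/8\Omega^2|\Delta|=2n(n+1)\cos^2\eta$ and
$\tan\eta=8\vartheta\Omega\,n(n+1)/D$. That is,
\begin{equation}
\frac{\sigma_f^2}{\sigma_{0,f}^2}\ \to\ {\cal T}=\cos^2\eta
=\frac1{1+[\,2\pi g\rho\,\Omega\,n(n+1)/D\,]^2}<1 .
\label{shell}
\end{equation}
The product state overestimates the fluctuations in every thin shell, at every
coupling.

The factor $\cal T$ has a simple meaning in the tunneling picture of
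\cite{kogan}. Continued to negative times, the solution of (\ref{hartree}) has
$M(-t)=M(t)$. The Jost solutions $e_k(t)$ and $e_k(-t)$ have a Wronskian of
modulus $2|w||F|^2$. The probability of tunneling through the barrier $-M(t)$ at
energy $k^2$ is therefore $k^2/|w|^2|F|^4=\cos^2\eta={\cal T}$.

For the total multiplicity put $f=1$ in (\ref{vector}) and rotate the contour
through the upper half plane onto the negative axis. This gives
\begin{equation}
K_1(E)=\frac1\pi\int_0^\infty\frac{dx}{(E+x)\sqrt{|\Delta(-x)|}} .
\end{equation}
By (\ref{neg}), $|\Delta(-x)|\ge x$, so $0<K_1\le1/k$. Hence, whatever the
coupling and the cutoff,
\begin{equation}
\sigma_1^2\le\frac{D^2}{32\pi m_0}<\frac{(\mu^2+m_0^2)^2}{32\pi m_0} .
\label{total}
\end{equation}
Now let $g\to0$ with the other parameters fixed. Then $\Delta\to z-\mu^2$, and
$\sigma_1^2$ has a finite positive limit, given by (\ref{main}) with
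$K_1=(2/\pi)\operatorname{arccosh}(\mu/k)/\sqrt{\mu^2-k^2}$, continued
analytically to $k>\mu$. On the other hand (\ref{n}) and (\ref{product}) give
\[
\int\rho\,n\,dE\simeq\frac{4\mu^3}{3\pi g},\qquad
\sigma_{0,1}^2\simeq\frac8{\pi^2g^2}\int_0^{\mu^2}\frac{\mu^2-E}{\rho}\,dE .
\]
The product state thus predicts a variance-to-mean ratio of order $1/g$, equal
to $32\pi/g$ for $\Lambda\gg\mu$. By (\ref{total}) the true ratio is
asymptotically at most $3g(\mu^2+m_0^2)^2/(128\,m_0\mu^3)$. At weak coupling the
multiplicity is therefore sharper than in a coherent state.

The correlations also connect different isospin components. In case (A) let
$\hat n_f^a$ count component $a$ only. In the boson theory a combination
$\sum c_a\hat n_f^a$ with $\sum c_a=0$ commutes with $\Phi_0$ and is
uncorrelated with $\hat n_f$, so it keeps its mean field variance. The limiting
covariance of the $\hat n_f^a/\sqrt V$ is therefore
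\begin{equation}
\sigma_{0,f}^2\,\delta_{ab}+\frac1N\,\big(\sigma_f^2-\sigma_{0,f}^2\big).
\end{equation}
For one component at $N=\infty$ this agrees with the factorization used in
\cite{skds}, but in the sum over components the second term is of leading
order. For $f=1$ and $g\to0$ the correlation coefficient of two components
tends to $-1/(N-1)$. This is the most negative value that the symmetry allows,
and equals $-1/3$ for $N=4$.

One can also see that in case (A) the true state $\Psi$ becomes orthogonal to
the product state. Take $\ell$ thin windows at the same $E_0$, with orthonormal
profiles $f_0$. The corresponding $X_f$ commute. By (\ref{shell}) and linearity
in $f$, their limiting joint laws in $\Psi$ and in $\Psi_{HF}$ are Gaussians
whose covariances differ by the factor $\cal T$. The overlap of two states is at
most the overlap $\int\sqrt{dP\,dP'}$ of their laws $P,P'$ for any measurement,
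and the latter is upper semicontinuous under convergence in law. This gives the
bound $[2\sqrt{\cal T}/(1+{\cal T})]^{\ell/2}$ for every $\ell$, so
\[
\lim_{t\to\infty}\ \limsup_{V\to\infty}\
|\langle\Psi_{HF}(t)|\Psi(t)\rangle|=0 .
\]

To summarize, the product of squeezed states gives the correct mean spectrum of
the DCC but not its multiplicity fluctuations. These are given by (\ref{main}),
which by polarization also gives the covariance of any two momentum windows. The
derivation is restricted to the chiral limit and to a homogeneous system without
expansion. It also takes $t\to\infty$ last, so in the local model it describes
the stage before collisions, which are suppressed by $1/N$. Equations
(\ref{main}), (\ref{shell}) and (\ref{total}) hold at any coupling satisfying
(\ref{broken}), whereas sub-Poissonian statistics has been shown only at weak
coupling. It would be useful to know how much of the suppression survives a
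nonzero pion mass and expansion, both of which spoil the conservation of
$\Delta$.

\end{document}
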